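\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\H{\mathbb H}\def\D{\mathbb D}\def\P{\mathbb P}\def\E{\mathbb E}
\def\En{\mathcal E}\def\cro{\mathrm{Cross}}\def\cle{\mathrm{CLE}}
\def\sle{\mathrm{SLE}}\def\dist{\mathrm{dist}}\def\eps{\varepsilon}

\begin{document}
\title{Sharp Gaussian crossing estimates for simple conformal loop ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\frac83<\kappa\le4$, we prove that a $\cle_\kappa$, nested or not, crosses a
quad or an annulus of extremal length $m$ at least $n$ times with probability
$\exp(-(\pi m/\kappa+o(1))n^2)$. For quads, and for annuli centered on the boundary
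of the half-plane, the upper bound is uniform in the domain. This gives the exact
rate in the super-exponential estimate of Bai and Wan and proves their conjecture
for nested CLEs.
\end{abstract}
\maketitle

\section{Introduction}

The number of times that a loop ensemble crosses a fixed region controls both the
regularity and the topological complexity of its loops. Bai and Wan
\cite[Theorem 1.1]{BW} proved that a non-nested simple conformal loop ensemble in
$\Omega\subseteq\H$ crosses the annulus $A(r,R)=\{r<|z|<R\}$ at least $n$ times with
probability $O(s^n)$ for every $s>0$, uniformly in $\Omega$. They conjectured the
same for the nested ensemble \cite[Remark 1.2]{BW}. We determine the rate of decay
for both ensembles.

\subsection{Background on CLEs}
Throughout, $\kappa\in(\frac83,4]$ and $\Omega\ne\mathbb C$ is simply connected. The
\emph{non-nested} $\cle_\kappa$ is a conformally invariant random family of disjoint
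simple loops in $\Omega$ \cite{SW}. Repeating the construction inside every loop
gives the \emph{nested} $\cle_\kappa$. It is enough to prove upper bounds for the
nested ensemble and lower bounds for the non-nested one.

Besides \cite{BW}, the closest results we know are the following. Dub\'edat
\cite{Du} gave exponential bounds on crossing numbers. Arm estimates, such as
\cite{WZ} for SLE and \cite[Appendix A]{KKMT} for nested $\cle_4$, keep $n$ fixed
and send $R/r$ to infinity. On lattices, Gaussian tails for crossing numbers were
proved by Aizenman \cite{Ai} for percolation, by Li \cite[Proposition 4.9]{Li} for
double-dimers in the Aztec diamond, and by Ding, Huang and Yang \cite{DHY} for loops
of the XY model. To our knowledge, these bounds do not identify the rate. For
percolation in long rectangles, the rate was predicted by Cardy \cite{Ca}.

\subsection{Gaussian crossing estimates for nested and non-nested CLEs}

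\begin{theorem}\label{thm:main}
There is $C=C(\kappa,R/r)$ such that, for all $n\ge1$,
\[
\sup_{\Omega\subseteq\H}\P\big[\cro_{A(r,R)}(\cle^{\rm nested}_\kappa(\Omega))\ge n\big]
\le e^{Cn^{5/3}}\,(r/R)^{n^2/\kappa}.
\]
The exponent is optimal: for the non-nested $\cle_\kappa(\H)$, the probability is
$(r/R)^{n^2/\kappa+o(n^2)}$.
\end{theorem}

A \emph{crossing-quad} $Q$ is the part of $\Omega$ between two cross-cuts with
disjoint closures in the prime end compactification. Its crossings join the two
cross-cuts, and $m(Q)$ is the extremal distance between them. For an annulus $Q$ of
radii $r<R$ with closure in $\Omega$, put $m(Q)=\frac1{2\pi}\log(R/r)$.

\begin{theorem}\label{thm:rate}
Let $Q$ be a crossing-quad of $\Omega$, or an annulus with closure in $\Omega$. For
both the nested and the non-nested $\cle_\kappa(\Omega)$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\P[\cro_Q\ge n]=-\frac{\pi\,m(Q)}{\kappa}.
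\]
For all $\Omega$ and all crossing-quads with $m(Q)\ge m_0>0$, the probability is at
most $\exp(-\pi m_0n^2/\kappa+Cn^{5/3})$, where $C=C(\kappa,m_0)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item By \cite[Lemma 6.1]{BW}, the complexity of a macroscopic lamination is bounded
by a constant times a finite sum of crossing numbers. Hence the lamination of the
nested $\cle_\kappa$ has complexity at least $n$ with probability $O(e^{-cn^2})$.
This strengthens the estimate in \cite[Corollary 1.5]{BW}.
\item We do not treat $\kappa>4$, and we do not claim that the error term $n^{5/3}$
is optimal.
\end{itemize}
\end{remark}

Section \ref{sec:prelim} collects the tools and outlines the proof. Section
\ref{sec:link} contains the main estimate, on probabilities of link patterns. The
uniform upper bounds are proved in Section \ref{sec:upper}. Interior annuli and the
lower bounds are treated in Section \ref{sec:rate}.

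\section{Notations and Preliminaries}\label{sec:prelim}

Unless stated otherwise, the CLE is nested and the constants $c,C>0$ depend only on
$\kappa$. We write $A_z(r,R)=z+A(r,R)$.

\subsection{Crossing numbers}
Call a continuous function $u:\Omega\to[0,1]$ \emph{admissible} if it is harmonic on
$\{0<u<1\}$ and all components of this set are simply connected. Let
$\En(u)=\int|\nabla u|^2$. Let $\cro_u$ be the number of arcs of loops that run in
$\{0<u<1\}$ from $\{u=0\}$ to $\{u=1\}$. For $I=[a,a']\subseteq[0,1]$, let $u_I$ be
$(u-a)/(a'-a)$ truncated to $[0,1]$. By the maximum principle $u_I$ is admissible,
and $\En(u_I)\le\En(u)/|I|^2$.

For $\Omega\subseteq\H$, the truncation of $\log(|z|/r)/\log(R/r)$ is admissible and
has energy at most $\pi/\log(R/r)$. For a crossing-quad, the normalized longitudinal
coordinate of the uniformizing rectangle, extended by constants, is admissible and
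has energy $1/m(Q)$. So the uniform bounds in both theorems are special cases of the
following.

\begin{theorem}\label{thm:u}
For $W>0$ there is $C=C(\kappa,W)$ such that, for all $\Omega$, all admissible $u$
with $\En(u)\le W$ and all $n\ge1$,
\[
\P[\cro_u\ge n]\le\exp\Big(-\frac{\pi n^2}{\kappa W}+Cn^{5/3}\Big).
\]
\end{theorem}

\subsection{The Brownian loop soup}
We use the FKG and BK inequalities for Poisson processes, and the following facts.

\smallskip\noindent\textbf{(F1)} \cite{SW}. The non-nested $\cle_\kappa$ consists of
the outer boundaries of the outermost clusters of a Brownian loop soup of suitable
intensity. In $\H$, a cluster crosses $A(\eps,1)$ with probability at most $C\eps^c$.

\smallskip\noindent\textbf{(F2)} \cite{WW}. Let $I$ be a boundary arc of a Jordan
domain and let $\rho\ge0$. Take an independent Poisson process of Brownian excursions
with both ends on $I$, whose filling has one-sided restriction exponent
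$(\rho+2)(\rho+6-\kappa)/4\kappa$. Add all the clusters that it meets, and fill in.
The resulting \emph{hull} is bounded by an $\sle_\kappa(\rho)$ joining the ends of
$I$, with force point next to its starting point on the side of $I$. In particular,
the hull increases with the domain and with $I$.

\smallskip\noindent\textbf{(F3)} \cite{JLQ}. For the soup in $\D$, the probability
that a cluster crosses $A(r^s,r)$ has a limit as $r\to0$. This limit tends to $0$ as
$s\to\infty$.

\subsection{Multichordal SLE and CLE}
Put
\[
h=\frac{6-\kappa}{2\kappa},\qquad b=2h-\frac2\kappa=\frac{4-\kappa}{\kappa}\ge0 .
\]
Let $H_D$ be the boundary Poisson kernel, normalized by $H_\H(x,y)=(x-y)^{-2}$. For
disjoint boundary arcs put $\omega(I,J)=\int_I\int_JH_D$. This is conformally
invariant, and is a decreasing function of the extremal distance between $I$ and $J$.

\smallskip\noindent\textbf{(F4)} \cite{KL,PW,BPW}. Let $\alpha$ be a planar link
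pattern with links $\{x_i,y_i\}$, $i\le N$. There is a unique law $\P_\alpha$ on
disjoint curves $\gamma_i$ from $x_i$ to $y_i$ under which each curve, given the
others, is an $\sle_\kappa$ in their complement. This is the multichordal SLE. Its
partition function $Z_\alpha$ satisfies the \emph{cascade relation}. Namely, for any
ordering of the links, the measure $Z_\alpha\P_\alpha$ is obtained by sampling
successively $\gamma_j$ as an $\sle_\kappa$ in
$D_j=D\setminus\bigcup_{i<j}\gamma_i$, and weighting by
$\prod_jH_{D_j}(x_j,y_j)^h$.

\smallskip\noindent\textbf{(F5)} \cite[Section 7]{MS}. For every $L$ there is a law
on ordered curves $\eta_0,\dots,\eta_{L-1}$ joining the same two boundary points,
disjoint otherwise, with the following properties. Each curve, given the others, is
an $\sle_\kappa$ between its neighbours. The curve $\eta_0$ is an
$\sle_\kappa(2L-2)$, with force point on the side of the other curves.

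\smallskip\noindent\textbf{(F6)} \cite[Section 1.2]{AMY}, building on \cite{MW}. To a
simply connected domain with $2N$ marked points and an exterior link pattern is
attached a conformally invariant law on chords and loops, the \emph{multichordal
CLE}. It has the following properties.
\begin{enumerate}
\item[(i)] The chords form each pattern $\alpha$ with a probability $p_\alpha>0$.
Given $\alpha$, they have law $\P_\alpha$.
\item[(ii)] Suppose that all chords but two are given, and that the four remaining
points lie on one component $D'$. The two ways of linking them have conditional odds
$\theta^{\pm1}Z_{\alpha_1}(D')/Z_{\alpha_2}(D')$. Here
$\theta=-2\cos(4\pi/\kappa)>0$, and the sign depends only on the link patterns.
\item[(iii)] Let $U\subseteq V\subseteq\D$ be simply connected domains with
$\dist(U,\D\setminus V)>0$. In a nested $\cle_\kappa(\D)$, reveal the maximal
segments of loops that meet $\D\setminus V$ and avoid $U$. The rest, in the component
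containing $U$, is a multichordal CLE whose marked points are the ends of the
revealed segments.
\item[(iv)] Grow a chord up to a stopping time, or to its end. In each remaining
component, given everything outside it, we again have a multichordal CLE.
\end{enumerate}

\subsection{Outline of the proof}
We reveal the loops near $\{u=0\}$ and $\{u=1\}$, so that crossings become chords of
a multichordal CLE. Up to a factor $C^N$, the probability of a link pattern is
$Z_\alpha/\sum_{\alpha'}Z_{\alpha'}$. The main step bounds $Z_\alpha$ by a Coulomb
gas product, with an error $e^{O(N\log^2N)}$. The Dirichlet principle then produces
the constant $\pi/\kappa$. The number $N$ of chords is itself bounded by crossing
numbers of thinner layers, and we control it by iteration. A similar iteration over
layers appears in \cite{Li}. For the lower bound, we cut the quad into thin strips
and apply boundary arm exponents in each of them.

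Three other ideas are borrowed. The local martingale is of the Coulomb gas type in
\cite{ScW}. Monotone coupling of Gibbs samplers is standard for line ensembles
\cite{CH}. Averaging over a random order of insertion comes from computational
geometry \cite{CS}.

\section{Probabilities of Link Patterns}\label{sec:link}

\subsection{Distance of a chord to the boundary}

\begin{lemma}\label{lm:dist}
Let $\gamma_0$ be a curve from $0$ to $\infty$ in a multichordal SLE in $\H$ with at
most $N$ curves. Then $\P[\dist(1,\gamma_0)\le\eps]\le CN^2\eps^c$.
\end{lemma}

\begin{proof}
Condition on the curves to the right of $\gamma_0$. Let $\gamma$ be the family of the
remaining curves, and $P$ its conditional law. The \emph{depth} of one of these
curves is the number of the others that separate it from $1$. The depths are
$0,\dots,L-1$, with $L\le N$.

Take $\eta_0,\dots,\eta_{L-1}$ as in (F5), from $\frac12$ to $2$ in $\H$, with
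$\eta_0$ closest to $1$. Put $\eta_{-1}=[\frac12,2]$, and let $\eta_L$ be the
complementary boundary arc. Say that a set is \emph{behind} $\eta_d$ if it lies on
the side of $\eta_d$ away from $1$. Write $\gamma\preceq\eta$ if, for every $d$, all
curves of depth $d$ are behind $\eta_d$.

\smallskip\noindent\emph{Step 1: a domination.}
Let $I_1,\dots,I_k$ be disjoint closed boundary arcs of a Jordan domain. Perform (F2)
with $\rho=0$ on all of them, using one loop soup and independent excursions.
Condition on the $k$ hulls being disjoint. Given all hulls but one, the unused loops
and excursions are Poisson processes in the complement. By the uniqueness in (F4), the
boundaries of the hulls therefore form a multichordal SLE. The conditioning event is
decreasing. By FKG, the conditioned loops and excursions can be coupled as a subset of
the unconditioned ones.

\smallskip\noindent\emph{Step 2: monotone resampling.}
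Suppose that $\gamma\preceq\eta$. Resample $\eta_d$ given the other $\eta$'s, and
resample jointly all curves of depth $d$ given the rest of $\gamma$. We claim that
this can be done while keeping $\gamma\preceq\eta$.

Let $G$ be the region behind $\eta_{d-1}$, with the parts cut off by the curves of
depth $d+1$ removed. The curves of depth $d$ are resampled in disjoint subdomains of
$G$. They cut off disjoint arcs of $\partial G\setminus\eta_{d-1}$. By Step 1 and
(F2), they can all be placed behind one $\sle_\kappa$ from $\frac12$ to $2$ in $G$.
The region between $\eta_{d-1}$ and $\eta_{d+1}$ is contained in $G$. Applying (F2)
on the arc $\eta_{d-1}$, we can place this $\sle_\kappa$ behind the new $\eta_d$.
This proves the claim.

\smallskip\noindent\emph{Step 3: passing to equilibrium.}
Start with $\eta$ in equilibrium. Given $\eta$, sample $\gamma$ from $P$ conditioned
on the event that $\gamma_0$ is behind $\eta_{L-1}$. This event has positive
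probability by the cascade relation. Now repeat Step 2 with independent uniform
choices of $d$.

The transition operator of $\gamma$ is an average of orthogonal projections in
$L^2(P)$. By the uniqueness in (F4), it fixes only the constants. The initial law of
$\gamma$ is absolutely continuous with respect to $P$, so its law converges to $P$ in
total variation. It follows that
\[
P[\dist(1,\gamma_0)\le\eps]\le\P[\dist(1,\eta_0)\le\eps]\qquad(\eps<\tfrac14).
\]
Construct $\eta_0$ by (F2), with a restriction exponent $O(N^2)$. The excursions meet
$B(1,\sqrt\eps)$ with probability $O(N^2\eps)$. If they do not, $\eta_0$ can approach
$1$ within $\eps$ only if a cluster crosses $A_1(2\eps,\sqrt\eps)$. We conclude by
(F1).
\end{proof}

\subsection{An upper bound for partition functions}

\begin{proposition}\label{prop:Z}
For every link pattern $\alpha$ in $\H$ with $N$ links, and every choice of
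orientations $x_i\to y_i$ of its links,
\[
Z_\alpha\le e^{CN\log^2(2N)}F,\qquad\text{where}\quad
F=\prod_i|x_i-y_i|^{-2h}\prod_{i<j}\chi_{ij}^{2/\kappa},\quad
\chi_{ij}=\frac{|x_i-x_j||y_i-y_j|}{|x_i-y_j||x_j-y_i|}.
\]
\end{proposition}

\begin{proof}
Define $F$ in other domains by conformal covariance, and multiplicatively over
components.

\smallskip\noindent\emph{Step 1: removing one curve.}
Send one link to $0\to\infty$. Let $\gamma$ be an $\sle_\kappa$ along it, with
Loewner maps $g_t$ and driving function $\sqrt\kappa B_t$. Let $F_t'$ be the function
$F$ for the other links in $\H\setminus\gamma[0,t]$. For these links put
\[
X_i=g_t(x_i)-\sqrt\kappa B_t,\quad Y_i=g_t(y_i)-\sqrt\kappa B_t,\quad
q_i=\frac1{X_i}-\frac1{Y_i},\quad q=\sum_iq_i .
\]
The Loewner equation gives $d\log H(x_i,y_i)=-2q_i^2\,dt$ and
$d\log\chi_{ij}=-2q_iq_j\,dt$. Together with It\^o's formula, this gives
\begin{align*}
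d\log F_t'&=-\Big(\frac2\kappa q^2+b\sum_iq_i^2\Big)dt,\\
d\sum_i\frac2\kappa\log\frac{X_i}{Y_i}
&=-\frac2{\sqrt\kappa}\,q\,dB_t+b\sum_i(X_i^{-2}-Y_i^{-2})\,dt .
\end{align*}
Moreover,
\[
e_i(t):=\log\frac{g_t'(y_i)|y_i-x_i|}{|Y_i-X_i|}\qquad\text{satisfies}\qquad
de_i=\frac{2q_i}{Y_i}\,dt=(X_i^{-2}-Y_i^{-2}-q_i^2)\,dt .
\]
Therefore $F_t'\prod_i(X_i/Y_i)^{2/\kappa}e^{-be_i(t)}$ is a positive local
martingale.

Since $|X_i-Y_i|$ decreases and $|X_i|\to\infty$ in probability, we have
$X_i/Y_i\to1$ in probability. In particular $\chi_{ij}\to1$ for links on opposite
sides of $\gamma$. For points on the same side, the Poisson kernels converge. Thus
$F'_t\to F'(\H\setminus\gamma)$ in probability. With $e_i=\sup_te_i(t)\ge0$, Fatou's
lemma gives
\[
\E\big[F'(\H\setminus\gamma)\,e^{-b\sum_ie_i}\big]\le F_0'\prod_i(x_i/y_i)^{2/\kappa}.
\]
Here $x_i/y_i$ is exactly the cross-ratio $\chi$ between link $i$ and the removed
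link.

Now fix an ordering of the links and iterate along the cascade. For $j<i$, let
$e_{ji}$ be the quantity $e_i$ produced by $\gamma_j$ in $D_j$. It is $0$ if the two
links lie in different components of $D_j$. We obtain
$Z_\alpha\E_\alpha[\exp(-b\sum_{j<i}e_{ji})]\le F$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
Z_\alpha\le F\exp\Big(b\sum_{j<i}\E_\alpha[e_{ji}]\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: two bounds on $e_{ji}$.}
Use the coordinates of Step 1, with $\gamma=\gamma_j$. By reflection and scaling,
assume that $y_i=1$ and $x=x_i>0$. If $x>1$, then $e_i(t)$ decreases and $e_{ji}=0$.
So assume that $x<1$.

First, by Schwarz reflection $g_t$ is univalent on the disc around $1$ of radius
$d=\min(1-x,\dist(1,\gamma))$. Koebe's theorem gives $|Y_i-X_i|\ge d\,g_t'(1)/4$.
Hence $e_{ji}\le\log(4/\dist(1,\gamma))$. Apply Lemma \ref{lm:dist} conditionally on
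the earlier curves. For $T=C\log(2N)\ge1$ with $C$ large, we get
\begin{equation}\label{eq:tail}
\E_\alpha[(e_{ji}-T)^+]\le1/N .
\end{equation}

Second, we can write $g_t^{-1}(w)=w+\int\frac{\nu(ds)}{s-w}$, with $\nu\ge0$
supported to the left of $o=g_t(0^+)$. For $w=g_t(x)$ and $w'=g_t(1)$,
\[
\frac{1-x}{w'-w}=1+\int\frac{\nu(ds)}{(w-s)(w'-s)}
\le\frac{w'-o}{w-o}\,(g_t^{-1})'(w').
\]
Thus $e_i(t)\le\log\frac{w'-o}{w-o}=\omega((-\infty,o],[w,w'])$.

For a set $S$ of curves containing $\gamma_i$ and $\gamma_j$, let $\omega^S_{ij}$ be
$\omega(\gamma_i,\gamma_j)$ computed in the component of the complement of $S$ that
both curves border. Set $\omega^S_{ij}=0$ if there is no such component. Every path
from $[x,1]$ to $(-\infty,0]\cup\gamma[0,t]$ contains a path from $\gamma_i$ to
$\gamma_j$. Comparing extremal distances, we find
\begin{equation}\label{eq:omega}
e_{ji}\le\omega^S_{ij}\qquad\text{for }S=\{\gamma_1,\dots,\gamma_j,\gamma_i\}.
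\end{equation}

\smallskip\noindent\emph{Step 3: a random order.}
Consider $k$ disjoint bounded intervals of $\mathbb R$, and fix one of them, $I$.
Among those at least as long as $I$, at most two are at distance less than $|I|$ from
$I$. The others contribute at most $2$ in total to $\omega(I,\cdot)$. So the sum of
$\min(1,\omega)$ over ordered pairs of the intervals is at most $8k$. Each curve
borders two components, and hence for every $S$,
\[
\sum_{i\ne j\in S}\min(T,\omega^S_{ij})\le16\,T|S| .
\]
Fix the curves and order them uniformly at random. Given the set $S$ in
\eqref{eq:omega}, the pair $(\gamma_j,\gamma_i)$ is uniform among the $j(j+1)$
ordered pairs of $S$. So the average of $\min(T,e_{ji})$ is at most $16T/j$. By
\eqref{eq:tail}, some deterministic ordering satisfies
\[
\sum_{j<i}\E_\alpha[e_{ji}]\le N+16\,TN(1+\log N).
\]
Insert this in \eqref{eq:jensen}.
\end{proof}

\subsection{From partition functions to probabilities}
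For $2N$ points of $\mathbb R$, let $\Pi$ be the maximum of $\prod|z-z'|^{-1}$ over
all their pairings. In a general domain, replace $|z-z'|^{-1}$ by $H_D(z,z')^{1/2}$.

\begin{lemma}\label{lm:gibbs}
In a multichordal CLE, $p_\alpha\le C^NZ_\alpha\Pi^{-2h}$.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ differ by relinking two links that border a common face. Use the
cascade relation with these two links last, and compare with (F6)(i) and (ii). This
gives $p_\alpha/Z_\alpha=\theta^{\pm1}p_{\alpha'}/Z_{\alpha'}$. Every pattern can be
brought to $\{1,2\},\{3,4\},\dots$ in at most $N$ such moves. Hence
$p_\alpha\le C^NZ_\alpha/\mathcal Z$, where $\mathcal Z=\sum_{\alpha'}Z_{\alpha'}$.

We show by induction that $\mathcal Z\ge c^N\Pi^{2h}$. Normalize the closest pair of
points to be $\pm\frac12$, and use primes for the other $2N-2$ points. If
$|z-\frac12|\ge1$ and $|z'+\frac12|\ge1$, then
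$|z-z'|\le3|z-\frac12||z'+\frac12|$. Exchanging partners in an optimal pairing
therefore shows that $\Pi\le3\Pi'$.

With probability at least $c$, an $\sle_\kappa$ $\gamma$ between $\pm\frac12$ stays
in the unit half-disc. On this event, any two other points $z,z'$ satisfy
\[
\frac{H_{\H\setminus\gamma}(z,z')}{H_\H(z,z')}
\ge\frac{(1-z^{-2})(1-z'^{-2})}{(1-1/(zz'))^2}\ge e^{-C(z^{-2}+z'^{-2})}.
\]
The points are $1$-separated, so $\Pi'(\H\setminus\gamma)\ge c\Pi'$. The cascade
relation gives $\mathcal Z\ge\E[\mathcal Z'(\H\setminus\gamma)]$, which closes the
induction.
\end{proof}

\subsection{An electrostatic estimate}
Let $v:D\to[0,1]$ be locally Lipschitz, of finite energy, and constant near each
marked point. Call a set of marked points \emph{balanced} if it can be joined in
pairs by paths in $D$, on each of which $v$ is constant.

\begin{lemma}\label{lm:coulomb}
Let $z_1,\dots,z_{2N}\in\partial\H$ be balanced, and let $\sigma_k=\pm1$ with
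$\sum_k\sigma_k=0$. Put $U=\prod_{k<l}|z_k-z_l|^{\sigma_k\sigma_l}$ and
$Y=\sum_k\sigma_kv(z_k)$. Then, for all $\ell\ge1$,
\[
\log\frac U\Pi\le CN(\ell+\log2N)-\frac{\pi Y^2}{2(1+\pi/\ell)^2\En(v)} .
\]
\end{lemma}

\begin{proof}
For $t>0$, a \emph{$t$-block} is a maximal set of consecutive points whose gaps are
at most $t$. A block $K$ exists for $t$ in an interval $[s_K,t_K)$. Its diameter is
at most $2Ns_K$, and its distance to the other points is $t_K$. There are at most
$4N$ blocks.

As $t$ increases, pair two unpaired points as soon as they belong to the same block.
The number of unpaired points is always the number of blocks of odd size. A pair
formed at time $t$ has length at most $2Nt$. Integrating the number of unpaired
points against $dt/t$ gives, for small $\eps$,
\begin{equation}\label{eq:odd}
\sum_{K\text{ odd}}\log\frac{t_K}{s_K\vee\eps}
\ge2N\log\frac1\eps-2\log\Pi-2N\log2N .
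\end{equation}

For each odd block choose $z_K\in K$, and put
\[
A_K=\H\cap A_{z_K}(4Ns_K,\,t_K/4),\qquad
A_K'=\H\cap A_{z_K}(4Ns_Ke^{\ell},\,t_Ke^{-\ell}/4).
\]
The sets $A_K$ are disjoint. Indeed, two blocks are either disjoint, in which case
$|z_K-z_{K'}|\ge t_K\vee t_{K'}$, or nested, in which case $K\subsetneq K'$ implies
$t_K\le s_{K'}$.

Since $K$ is odd, one of the pairing paths crosses $A_K$. Let $v_K$ be the value of
$v$ on that path. The Poincar\'e inequality on semicircles gives
\[
\int_{A_K}\frac{(v-v_K)^2}{|z-z_K|^2}\le\pi^2\int_{A_K}|\nabla v|^2 .
\]
Whenever $A'_K\neq\emptyset$, replace $v$ in $A_K$ by $v_K+\varphi\,(v-v_K)$. Here
$\varphi$ vanishes on $A_K'$ and increases to $1$, linearly in $\log|z-z_K|$, across
each component of $A_K\setminus A_K'$. The resulting function $\tilde v$ is constant
on each $A_K'$. It has the same values as $v$ at the marked points, and
$\En(\tilde v)\le(1+\pi/\ell)^2\En(v)$.

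Let $\Phi(z)=-\sum_k\sigma_k\log|z-z_k|$ and
$\H_\eps=\H\setminus\bigcup_kB(z_k,\eps)$. Green's formula gives
\[
\frac1\pi\int_{\H_\eps}|\nabla\Phi|^2=2N\log\frac1\eps-2\log U+o(1),
\qquad\int_\H\nabla\Phi\cdot\nabla\tilde v=\pi Y .
\]
An odd block has total charge at least $1$ in absolute value. So
$A'_K\cap\H_\eps$ contributes to $\frac1\pi\int|\nabla\Phi|^2$ at least the logarithm
of the ratio of its radii. By Cauchy--Schwarz, the complement of these sets
contributes at least $\pi Y^2/\En(\tilde v)$. Add these contributions, use
\eqref{eq:odd}, and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:key}
Consider a multichordal CLE with $N$ chords in $D$, and let $v$ be as above. Let $Y$
be the maximum of $\sum_i|v(x_i)-v(y_i)|$ over the sets of chords whose endpoints
form a balanced set. For all $\ell\ge1$ and $\lambda\ge0$,
\[
\E[e^{\lambda Y}]\le
\exp\Big(R_\ell(N)+\frac{\kappa}{4\pi}(1+\pi/\ell)^2\lambda^2\En(v)\Big),
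\]
where $R_\ell(N)=CN(\ell+\log^2(2N))$ and $R_\ell(0)=0$.
\end{proposition}

\begin{proof}
Take $D=\H$ and fix $\alpha$. Let $\alpha_0\subseteq\alpha$ attain the maximum, and
orient its links so that $v(x_i)\le v(y_i)$. Give charge $-1$ to the $x_i$ and $+1$
to the $y_i$. Let $U_0,\Pi_0,F_0$ be the quantities associated with $\alpha_0$. Since
$b\ge0$,
\[
F_0=U_0^{2/\kappa}\prod_{\alpha_0}|x_i-y_i|^{-b}\le(U_0/\Pi_0)^{2/\kappa}\,\Pi_0^{2h}.
\]
By the cascade relation and the monotonicity of the Poisson kernel,
$Z_\alpha\le Z_{\alpha_0}\prod_{\alpha\setminus\alpha_0}|x_i-y_i|^{-2h}$. Also
$\Pi_0\prod_{\alpha\setminus\alpha_0}|x_i-y_i|^{-1}\le\Pi$. Proposition \ref{prop:Z}
and Lemmas \ref{lm:gibbs} and \ref{lm:coulomb} now give
\[
p_\alpha\le e^{CN\log^2(2N)}(U_0/\Pi_0)^{2/\kappa}
\le\exp\Big(CN(\ell+\log^2(2N))-\frac{\pi Y^2}{\kappa(1+\pi/\ell)^2\En(v)}\Big).
\]
Multiply by $e^{\lambda Y}$, maximize the exponent over $Y$, and sum over the at most
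$4^N$ patterns.
\end{proof}

\section{Proof of Theorem \ref{thm:u}}\label{sec:upper}

\subsection{A rough estimate}
Let $M_\eps$ be the maximal number of non-overlapping arcs of diameter at least
$\eps$ in the nested $\cle_\kappa(\D)$.

\begin{lemma}\label{lm:rough}
There is $\beta=\beta(\kappa)$ such that $\E[M_\eps]\le C\eps^{-\beta}$ for
$\eps\le1$.
\end{lemma}

\begin{proof}
Fix $z\in\D$, put $r_j=\eps^{s^j}$, and let $A=A_z(r_3,r_0)$. We first show that, for
$s$ large and then $\eps$ small, the non-nested CLE in any $D\subseteq\D$ crosses $A$
at most $\frac12$ times on average.

The number of crossings is at most twice the number of crossing components of the
filled clusters intersected with $A$. Each such component contains a crossing path
made of finitely many arcs of Brownian loops \cite[Lemma 3.1]{BW}. Consider a subpath
crossing $A_z(r_2,r_1)$. If one of its loops leaves $A$, then that loop crosses
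$A_z(r_3,r_2)$ or $A_z(r_1,r_0)$ inside the component. Otherwise all its loops lie in
the component. So it suffices to bound the number of Brownian crossings of these two
annuli, and the number of chains crossing $A_z(r_2,r_1)$ that use disjoint sets of
loops. Both numbers are dominated by their values for the soup in $B(z,2)$.

The first number has mean $O(1/s)$. Indeed, each trip from $\partial B(z,r_j)$ to
$\partial B(z,r_{j+1})$ before leaving $B(z,2)$ has probability
$\log(2/r_j)/\log(2/r_{j+1})=O(1/s)$. By BK, the second number has mean at most
$p/(1-p)$, where $p$ is the probability that one crossing chain exists. By (F3), $p$
is small. This proves the claim.

If a nested loop crosses $A$, its parent either crosses $A$ or surrounds $B(z,r_3)$.
The mean number $S$ of loops surrounding $B(z,r_3)$ is $O(\log(1/r_3))$, because the
logarithms of the conformal radii of the loops around $z$ have i.i.d.\ negative
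increments. Let $x_g$ be the mean number of crossings of $A$ by the first $g$
generations. Then $x_{g+1}\le\frac12(1+S+x_g)$, so $\sup_gx_g\le1+S$. Finally, an arc
of diameter at least $3\eps$ crosses $A$ for some $z$ in an $r_3$-net of $\D$.
\end{proof}

\subsection{The recursive inequality}
We may take $\Omega=\D$. Replace $u$ by $z\mapsto u_{[\eps,1-\eps]}(\rho z)$. This
multiplies the energy by at most $(1-2\eps)^{-2}$, and preserves any given finite set
of crossings when $\rho$ is close to $1$. The constants below are locally bounded in
$W$. By Fatou's lemma, it is therefore enough to treat functions of this form.

Such a function $u$ is Lipschitz on $\overline\D$, and its layers $\{a<u<a'\}$ have
finitely many components. The same holds for every $u_I$. Write $X_I=\cro_{u_I}$.

\begin{lemma}\label{lm:step}
If $\En(u)\le W$, $\delta\le\frac18$ and $\ell\ge1$, then
\[
\P\big[\cro_u\ge n,\ X_{[0,\delta]}\le N,\ X_{[1-\delta,1]}\le N\big]
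\le\exp\Big(R_\ell(N)-\frac{\pi(1-4\delta)^2n^2}{\kappa(1+\pi/\ell)^2W}\Big).
\]
\end{lemma}

\begin{proof}
Reveal the maximal segments of loops that meet $\{u=0\}\cup\{u=1\}$ and avoid
$\{\delta\le u\le1-\delta\}$. Their ends are the marked points. There are at most
$X_{[0,\delta]}+X_{[1-\delta,1]}$ of them.

Each unexplored component $D$ with marked points carries a multichordal CLE, given
everything outside it. To see this, let $V$ be a component of $\{0<u<1\}$. For small
$\delta'$, a single component $U$ of $\{\delta'<u<1-\delta'\}$ contains
$V\cap\{\delta\le u\le1-\delta\}$. Apply (F6)(iii) to $(U,V)$. Then use (F6)(iv) to
grow the chord from each marked point until it is complete or hits
$\{\delta\le u\le1-\delta\}$.

Let $v=u_{[2\delta,1-2\delta]}$. We claim that the marked points of each $D$ are
balanced. Choose a generic $t\in(\delta,2\delta)$. The components of $\{u=t\}$ and
$\{u=1-t\}$ are cross-cuts of $\D$ that avoid the revealed segments. Since the loops
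are closed, each such cross-cut in $D$ separates the endpoints of an even number of
chords. It therefore has an even number of marked points of $D$ on each side. Hence
each component of $D\cap\{u<t\}$ or $D\cap\{u>1-t\}$ carries an even number of marked
points. As $v$ is constant on these components, the claim follows.

Every crossing contains a chord with $|v(x)-v(y)|=1$. Apply Proposition
\ref{prop:key} in the components one at a time. The function $R_\ell$ is
superadditive, and the energies of $v$ add up to at most $W/(1-4\delta)^2$. So, when
there are at most $2N$ marked points, the conditional expectation of
$e^{\lambda\cro_u}$ is at most
\[
\exp\Big(R_\ell(N)+\frac{\kappa(1+\pi/\ell)^2\lambda^2W}{4\pi(1-4\delta)^2}\Big).
\]
Apply Markov's inequality and optimize over $\lambda$.
\end{proof}

\begin{lemma}\label{lm:gauss}
There are $C_0,c_0>0$ such that, if $\En(u)\le W$, $W\ge1$ and $n\ge C_0W^2$, then
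$\P[\cro_u\ge n]\le2e^{-c_0n^2/W}$.
\end{lemma}

\begin{proof}
Starting from $[0,1]$, let the children of an interval be its first and last eighths.
In generation $k$ there are $2^k$ intervals $I$, each with
$\En(u_I)\le W_k:=64^kW$. Put $n_k=\Lambda^kn$, where
$\Lambda=\max(64^2,8^{\beta+1})$.

We have $R_1(n_{k+1})\le Cn_k^{3/2}$ and $n_k^{1/2}\ge C_0^{1/2}W_k$. Take $C_0$
large, and apply Lemma \ref{lm:step} to $u_I$ with $\delta=\frac18$ and $\ell=1$. The
probability that $X_I\ge n_k$ while both children of $I$ have fewer than $n_{k+1}$
crossings is at most
\[
\exp(-c_0n_k^2/W_k)\le\exp(-c_04^kn^2/W).
\]
Hence, for every $K$,
\[
\P[\cro_u\ge n]\le\sum_{k\ge0}2^ke^{-c_04^kn^2/W}
+\P[X_I\ge n_K\text{ for some $I$ of generation }K].
\]
The last event implies $M_\eps\ge n_K$ for $\eps=8^{-K}/\mathrm{Lip}(u)$. By Lemma
\ref{lm:rough}, its probability tends to $0$ as $K\to\infty$.
\end{proof}

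\begin{proof}[Proof of Theorem \ref{thm:u}]
We may assume that $n$ is large. Take $\delta=n^{-1/3}$, $\ell=n^{1/3}$ and
$N=\lceil C_1n^{4/3}\rceil$. The two end layers have energy at most $Wn^{2/3}$. If
$C_1=C_1(\kappa,W)$ is large, Lemma \ref{lm:gauss} shows that each of them has more
than $N$ crossings with probability at most $2e^{-\pi n^2/(\kappa W)}$. In Lemma
\ref{lm:step}, the exponent is $-\pi n^2/(\kappa W)+O(n^{5/3})$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Write $m=m(Q)$. It remains to prove the upper bound for interior annuli, and the
lower bound. The latter also gives the optimality in Theorem \ref{thm:main}, since
$A(r,R)\cap\H$ is a crossing-quad with $m=\frac1\pi\log(R/r)$.

\subsection{The upper bound for interior annuli}
Identify $\overline Q$ with the cylinder $[0,m]\times\mathbb R/\mathbb Z$. An arc of
diameter at least $\eps$ in $\D$ crosses one of finitely many fixed horizontal or
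vertical strips, and Theorem \ref{thm:u} applies to each strip. So for each $\eps>0$
there is $B_\eps$ with the following property. Outside an event of probability
$o(e^{-\pi mn^2/\kappa})$, the cylinder contains at most $B_\eps n$ non-overlapping
arcs of diameter at least $\eps$. We assume this for the two scales $\eps$ and
$\delta$ chosen below.

Let $\eps=1/J$ with $J\ge4$ an integer, and take an integer $K\ge B_\eps/\eps$. Cut
the cylinder into $K$ layers of height $m/K$, and cut each layer into $J$ equal
sectors. Any $n$ crossings of $Q$ contain $n$ crossings of each layer. Among these
$Kn$ arcs, at most $\eps Kn$ have diameter at least $\eps$. Each of the others meets
at most two sectors, so in each layer some sector is met by at most $2\eps n$ of
them. Thus, for one of the $J^K$ choices of a sector in each layer,
\[
\sum_kY_k\ge(1-3\eps)Kn,
\]
where $Y_k$ counts the crossings of layer $k$ that avoid the chosen sector.

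Fix such a choice, and take $\delta<\min(\eps,m/K)/8$. Let $V_k$ be the open layer
with the middle line of the chosen sector removed. Let $U_k$ be the rectangle of
points of $V_k$ at distance more than $\delta$ from $\partial V_k$. Apply (F6)(iii)
to $(U_k,V_k)$. This gives $N_k\le B_\delta n$ chords, of which at least $Y_k$ join
the bottom of $U_k$ to its top.

Let $v$ be $0$ within $2\delta$ of the bottom of the layer, $1$ within $2\delta$ of
its top, and linear in between. Any even number of the bottom-to-top chords has a
balanced set of endpoints. Proposition \ref{prop:key} therefore bounds the
conditional expectation of $\exp(\lambda(Y_k-1)-R_\ell(N_k))$ by
\[
\exp\Big(\frac{\kappa(1+\pi/\ell)^2\lambda^2}{4\pi(m/K-4\delta)}\Big).
\]
The exploration for layer $k$ reveals $(Y_j,N_j)$ for all $j\ne k$. So these bounds
multiply. Markov's inequality gives
\[
\limsup_{n\to\infty}\frac1{n^2}\log\P[\cro_Q\ge n]
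\le-\frac\pi\kappa\,\frac{(1-3\eps)^2(m-4K\delta)}{(1+\pi/\ell)^2}.
\]
Let $\ell\to\infty$, then $\delta\to0$, and then $\eps\to0$.

\subsection{The lower bound}
From now on, crossings are counted in the non-nested CLE. Put
$a_k=k(4k+4-\kappa)/\kappa$. By Wu and Zhan \cite[Section 4]{WZ}, an $\sle_\kappa$
from $0$ to $\infty$ in $\H$ crosses $A_1(\rho,\frac12)$ at least $2k$ times with
probability at least $\rho^{a_k+o(1)}$, for fixed $k$ as $\rho\to0$.

\begin{lemma}\label{lm:arms}
For fixed $k$, as $\rho\to0$, we have
$\P[\cro_{A(\rho,1)}(\cle_\kappa(\H))\ge2k]\ge\rho^{a_k+o(1)}$.
\end{lemma}

\begin{proof}
Apply (F6)(iii) to the half-discs of radii $2$ and $3$ centered at $0$. With positive
probability there is at least one chord. Using only the link pattern, select a chord
bordering the face adjacent to $0$. This chord belongs to an outermost loop. Given
the other chords, it is an $\sle_\kappa$ in a domain that agrees with $\H$ near $0$.
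The uniformizing map of this domain is analytic at $0$, with distortion bounded by a
constant with positive probability. The estimate of Wu and Zhan and scale invariance
give the result.
\end{proof}

\begin{lemma}\label{lm:small}
For $s\le1$, all loops of $\cle_\kappa(\D)$ have diameter at most $s$ with
probability at least $e^{-Cs^{-2}}$.
\end{lemma}

\begin{proof}
Put $t=s/4$. Require that no Brownian loop has diameter at least $t$. This has
probability at least $e^{-Ct^{-2}}$. For each $z\in t\mathbb Z^2\cap2\D$, require
also that no cluster of the loops contained in $B(z,4t)$ crosses $A_z(t,2t)$. Each of
these events has probability at least $c$. Indeed, by (F2), a given tube across
$B(z,4t)$ has a positive chance of containing a curve that no cluster crosses. Four
such tubes surround $B(z,t)$ inside $B(z,2t)$, and FKG combines them.

All the required events are decreasing, and together they force every cluster to have
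diameter at most $4t$. Apply FKG once more.
\end{proof}

Take $\Omega=\D$ and fix $\eps\in(0,\frac14)$. There are $m'<m+\eps$, $a>0$, and a
conformal embedding in $\D$ of a neighbourhood of the rectangle
$[0,m']\times[0,1]$, with the following property: every arc in the rectangle joining
the abscissae $a$ and $m'-a$ contains a crossing of $Q$. For an annulus, use the
exponential map. For a quad, approximate it by Jordan quads that are relatively
compact in $\D$ and extend beyond both cross-cuts, and use the continuity of the
modulus.

Fix $k$, and cut the rectangle into $M=\lceil n/2k\rceil$ horizontal strips of height
$1/M$. Reveal the outermost loops that are not contained in one of the strips. By
Lemma \ref{lm:small}, with probability at least $e^{-C'M^2}$ these loops and their
interiors cover no point of a strip farther than $\eps/M$ from its boundary. The
constant $C'$ does not depend on $k$. On this event, the restriction property gives
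independent CLEs in simply connected domains $D_1,\dots,D_M$. Each $D_j$ lies between
the $j$-th strip and that strip shrunk by $\eps/M$.

Let $p,q$ be the points of the midline of $D_j$ with abscissae $a/2$ and $m'-a/2$.
Map $D_j$ onto $\H$ so that $p\mapsto i\rho$ and $q\mapsto i$, with $\rho<1$.
Comparing hyperbolic metrics gives, for large $M$,
\[
\log(1/\rho)\le\frac{\pi m'M}{1-2\eps}.
\]
Consider the vertical cross-cuts of $D_j$ through the midline at the abscissae $a$
and $m'-a$. Both separate $p$ from $q$. Their harmonic measures, seen from $p$ and
from $q$, tend to $0$ as $M\to\infty$. Their images meet $[i\rho,i]$ and reach the
boundary. By the Beurling projection theorem, for large $M$ these images meet neither
$\{|z|\le\rho\}$ nor $\{|z|\ge1\}$. So every crossing of $A(\rho,1)$ meets both
images, and therefore yields a crossing of $Q$.

Asking for $2k$ crossings in each $D_j$ and using Lemma \ref{lm:arms}, we obtain
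\[
\liminf_{n\to\infty}\frac1{n^2}\log\P[\cro_Q\ge n]
\ge-\frac1{4k^2}\Big(C'+\frac{\pi m'a_k}{1-2\eps}\Big).
\]
Since $a_k/4k^2\to1/\kappa$, letting $k\to\infty$ and then $\eps\to0$ gives the lower
bound $-\pi m/\kappa$. This completes the proofs of Theorems \ref{thm:main} and
\ref{thm:rate}. \qed

\end{document}
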